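# A short proof of the spin-wave limit for the XXZ kink chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michoel and Nachtergaele proved that the ferromagnetic spin-$J$ XXZ kink Hamiltonian, divided by $J$, converges in the strong resolvent sense to a free boson Hamiltonian. We give a short proof that needs no estimate on the interaction. Each bond term is an exact square, and on a given basis vector only finitely many bonds act. The same identity settles two supplementary statements in their paper, on spectral concentration and on cutoffs. Both are false as printed, and we prove corrected versions.

## 1. The theorem

Fix $\Delta=\cosh\eta$ with $\eta>0$, and a kink position $r\in\mathbb R$. For $J\in\frac12\mathbb N$ put $K=2J$ and

$$H_{x,x+1}=J^2-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})-S^3_xS^3_{x+1}+J\tanh\eta\,(S^3_x-S^3_{x+1}).$$

The kink Hilbert space $\mathcal H_J$ is the infinite tensor product with reference spins $|-J\rangle$ for $x\le0$ and $|J\rangle$ for $x>0$. It carries two self-adjoint operators,

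$$H_J=\sum_{x\in\mathbb Z}H_{x,x+1},\qquad S^3_{\rm tot}=\sum_{x\in\mathbb Z}\big(S^3_x-J\operatorname{sgn}(x-\tfrac12)\big).$$

The first is the GNS Hamiltonian, which is the form sum of the nonnegative bond terms. The second is diagonal in the $S^3$ product basis.

Define $\theta_x\in(0,\pi)$, $v_x$ and $\mu$ by

$$\cos\theta_x=\tanh(\eta(x-r)),\qquad v_x=\sin\theta_x=\frac1{\cosh(\eta(x-r))},\qquad \mu=\sum_x\big(\cos\theta_x-\operatorname{sgn}(x-\tfrac12)\big).$$

Since $\theta_x$ tends exponentially fast to $0$ at $+\infty$ and to $\pi$ at $-\infty$, the vectors

$$\varphi_n=\bigotimes_x e^{-i\theta_xS^2_x}|J-n_x\rangle,\qquad 0\le n_x\le K,\quad \sum_x n_x<\infty,$$

form an orthonormal basis of $\mathcal H_J$. As in [1], we identify them with the occupation-number vectors of the boson Fock space $\mathcal F$ over $\ell^2(\mathbb Z)$. Operators on $\mathcal H_J$ are extended by zero to $\mathcal F$.

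Write $a_x$ for the annihilation operators, $N_x=a_x^*a_x$, $N=\sum_xN_x$, and $\Omega$ for the vacuum. Let $\mathcal D$ be the linear span of all occupation-number vectors. The spin-wave Hamiltonian $\tilde H$ is the second quantization of

$$(hf)_x=\varepsilon_xf_x-\Delta^{-1}(f_{x-1}+f_{x+1}),$$

where

$$\varepsilon_x=\frac{2\cosh^2(\eta(x-r))}{\cosh(\eta(x-1-r))\cosh(\eta(x+1-r))}=\frac{v_{x-1}+v_{x+1}}{\Delta v_x}.\tag{1}$$

**Theorem 1** ([1, Theorem 2.1 and Corollary 2.2]). *For every $\Delta>1$ and $r\in\mathbb R$, as $J\to\infty$,*

$$J^{-1}H_J\to\tilde H\qquad\text{and}\qquad J^{-1}S^3_{\rm tot}\to\mu\mathbb 1$$

*in the strong resolvent sense. Moreover:*

1. *Every point of $\sigma(\tilde H)$ is a limit of points $\lambda_J\in\sigma(J^{-1}H_J|_{\mathcal H_J})$.*
2. *If $a,b$ are not eigenvalues of $\tilde H$, then $1_{(a,b)}(J^{-1}H_J)\to1_{(a,b)}(\tilde H)$ strongly.*
3. *If $a<\mu<b$, then $1_{(a,b)}(J^{-1}S^3_{\rm tot})\to\mathbb 1$ strongly.*

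### Previous work

The kink ground states, which minimize every bond term, are due to Alcaraz, Salinas and Wreszinski [3] and to Gottstein and Werner [4]. Koma, Nachtergaele and Starr [5] proved that there is a gap above them and derived the boson model heuristically. Caputo and Martinelli [6] proved that the gap is of order $J$.

Theorem 1 is due to Michoel and Nachtergaele [1]. They rotate the Hamiltonian using five trigonometric identities (Lemma 5.1 and Corollary 5.2). They split the result into kinematical, dynamical and transition parts, and bound these three infinite sums separately (Lemmas 5.4 and 5.5). Their later paper [2] derives such limits from an operator central limit theorem for spin fluctuations. I know of no simpler earlier proof.

### What is new

Section 2 is a complete proof of Theorem 1. We rotate a *square root* of the bond term, which has only three monomials after rotation. The limit is then a limit of finite sums. The five identities, the three-part splitting and both estimation lemmas are no longer needed. From [1] we keep only the embedding above and the standard last step from a core to resolvents.

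The tools are the classical boson representations of Schwinger [7] and Holstein–Primakoff [8]. The square is a $q$-deformation of the familiar bond-operator formula for the isotropic model [9]. For $J=\frac12$ it is the known description of the bond as a $q$-singlet projection [10].

Sections 3 and 4 are not needed for Theorem 1. They treat the supplementary Theorems 2.3 and 2.4 of [1] (all numbering refers to the arXiv text). We give counterexamples to both, determine exactly when the rate in Theorem 2.3 holds, and prove a corrected Theorem 2.4 with the same cutoff. Like [1], this paper does not prove the fixed-magnetization gap conjecture of [5].

## 2. Proof of Theorem 1

**Step 1: each bond is a square.** Realize the spin at $x$ on the states with $K$ quanta in two boson modes $u_x,d_x$, so that

$$S_x^+=u_x^*d_x,\qquad J+S^3_x=u_x^*u_x,\qquad J-S^3_x=d_x^*d_x.$$

Put $B_x=e^{\eta/2}u_xd_{x+1}-e^{-\eta/2}d_xu_{x+1}$. Then

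$$\begin{aligned}B_x^*B_x&=e^{\eta}(J+S^3_x)(J-S^3_{x+1})+e^{-\eta}(J-S^3_x)(J+S^3_{x+1})-S^+_xS^-_{x+1}-S^-_xS^+_{x+1}\\&=2\Delta H_{x,x+1}.\end{aligned}$$

**Step 2: rotate the square root.** The unitary $e^{-i\theta_xS^2_x}$ rotates the two modes through the angle $\theta_x/2$. With $t=\eta(x-r)$, the rotated modes $b_x,a_x$ are given by

$$u_x=\sqrt{v_x/2}\,(e^{t/2}b_x-e^{-t/2}a_x),\qquad d_x=\sqrt{v_x/2}\,(e^{-t/2}b_x+e^{t/2}a_x).\tag{2}$$

At site $x$, the vector $\varphi_n$ has $n_x$ quanta in mode $a_x$ and $K-n_x$ in mode $b_x$. Substitute (2) into $B_x$. The two $b_xb_{x+1}$ terms cancel, leaving

$$B_x=\sqrt{v_xv_{x+1}}\,\big(\cosh(t+\eta)\,b_xa_{x+1}-\cosh t\;a_xb_{x+1}-\sinh\eta\;a_xa_{x+1}\big).$$

This operator maps states with $K$ quanta at each of the two sites to states with $K-1$ at each. Label both kinds of states by their $a$-occupations alone. Then $b_x$ acts as $\sqrt K\,g_x$, where $g_x=(1-N_x/K)_+^{1/2}$. Hence, on $\mathcal H_J$,

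$$J^{-1}H_{x,x+1}=D_{J,x}^*D_{J,x},\qquad D_{J,x}=\kappa_x\Big(\frac{g_xa_{x+1}}{v_{x+1}}-\frac{g_{x+1}a_x}{v_x}-\frac{\sinh\eta}{\sqrt K}\,a_xa_{x+1}\Big),\tag{3}$$

with $\kappa_x=(v_xv_{x+1}/\Delta)^{1/2}$. On the boson side, (1) says precisely that

$$\tilde H=\sum_xD_x^*D_x,\qquad D_x=\kappa_x\Big(\frac{a_{x+1}}{v_{x+1}}-\frac{a_x}{v_x}\Big).\tag{4}$$

**Step 3: take the limit.** Fix a basis vector $\varphi_n$; it lies in $\mathcal H_J$ for large $J$. Both $D_{J,x}$ and $D_x$ annihilate it unless $n_x+n_{x+1}>0$. So only finitely many bonds act, and this set of bonds does not depend on $J$. On each of them, $g_x\to1$ at every fixed occupation number and $K^{-1/2}\to0$. Comparing (3) with (4) gives

$$J^{-1}H_J\varphi_n\to\tilde H\varphi_n.$$

For the magnetization, inserting (2) into $S^3_x=\frac12(u_x^*u_x-d_x^*d_x)$ gives

$$(J^{-1}S^3_{\rm tot}-\mu)\varphi_n=-\frac1J\sum_xn_x\cos\theta_x\,\varphi_n-\frac1{\sqrt K}\sum_xv_x(g_xa_x+a_x^*g_x)\varphi_n.$$

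Since $\sum_xv_x<\infty$, the series converges in norm and the right side tends to $0$. Pairing with the $S^3$ product basis confirms that $\varphi_n\in\operatorname{Dom}S^3_{\rm tot}$ and that this series gives its image.

In both cases we have self-adjoint operators $X_J,X$ with $X_J\psi\to X\psi$ for all $\psi\in\mathcal D$. The space $\mathcal D$ is a core for $X$, because $X$ is a direct sum of bounded operators on the particle-number sectors. For nonreal $z$ and $\psi\in\mathcal D$,

$$\big[(X_J-z)^{-1}-(X-z)^{-1}\big](X-z)\psi=(X_J-z)^{-1}(X-X_J)\psi\to0.$$

The vectors $(X-z)\psi$ are dense and the resolvents are uniformly bounded. This proves strong resolvent convergence.

For assertion 1, take $\lambda\in\sigma(\tilde H)$. Every unit vector $\psi\in\mathcal D$ gives

$$\limsup_J\operatorname{dist}\big(\lambda,\sigma(J^{-1}H_J|_{\mathcal H_J})\big)\le\|(\tilde H-\lambda)\psi\|,$$

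and the right side can be made arbitrarily small. Assertions 2 and 3 follow from a textbook fact [11, Theorem VIII.24]: strong resolvent convergence implies strong convergence of the spectral projections of any interval whose endpoints are not eigenvalues of the limit. ∎

## 3. The supplementary statements, corrected

Write $L=J^{-1}H_J$. Let $P_m$ be the projection onto the states with $n_x\le m$ for all $x$. The paper [1] makes three further claims.

- **Theorem 2.3:** the spectrum of $L$ concentrates at each isolated eigenvalue of $\tilde H$ within a width $o(J^{-1}\ln J)$.
- **Theorem 2.4:** let $m=\lfloor(J/\ln J)^{1/3}\rfloor$. If $\lambda\notin\sigma(\tilde H)$, then $\lambda\notin\sigma(P_mLP_m)$ for large $J$. (Section 5 of [1] uses twice this cutoff; everything below covers both conventions.)
- **The stated consequence of Theorem 2.4:** the spectrum of $L+\beta_J\max_xN_x$ converges to $\sigma(\tilde H)$ if $\beta_J\to0$ and $\beta_J(J/\ln J)^{1/3}\to\infty$.

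The argument for the first claim omits a cubic term of order $J^{-1/2}$. The argument for the others bounds the particle number by the energy, which the zero mode of $h$ prevents. It also treats $P_m$ as commuting with the Hamiltonian.

We need two facts about $h$. By (4), $h\ge0$ and $\ker h=\mathbb Cv$. Since $\varepsilon_x\to2$ as $|x|\to\infty$, its essential spectrum is $[2-2/\Delta,\,2+2/\Delta]$. Hence

$$\gamma:=\min\big(\sigma(h)\setminus\{0\}\big)>0.$$

Below, $C$ denotes constants depending only on $\eta$ and $r$, and

$$V=\tanh\eta\,\sum_xv_x(a_x+a_x^*)(N_{x-1}-N_{x+1}).$$

**Lemma 2.** *For $1\le m<K$ and $\psi\in\operatorname{Ran}P_m\cap\operatorname{Dom}N$,*

$$\|V\psi\|\le C\sqrt m\,\|N\psi\|,\qquad\|(L-\tilde H-K^{-1/2}V)\psi\|\le C\frac mK\|N\psi\|.$$

*In particular,*

$$\|(L-\tilde H)\psi\|\le C\sqrt{m/K}\,\|N\psi\|.\tag{5}$$

*Proof.* Write $D_{J,x}=D_x-K^{-1/2}A_x+R_x$ with $A_x=\kappa_x\sinh\eta\,a_xa_{x+1}$. Then $V=-\sum_x(D_x^*A_x+A_x^*D_x)$. Regard $D\psi=(D_x\psi)_x$ as an element of $\ell^2(\mathbb Z;\mathcal F)$, and likewise for $D_J$, $A$ and $R$.

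The ratios $v_{x\pm1}/v_x$ are bounded, $0\le1-g_x\le N_x/K$, and $\sum_xa_x^*a_x=N$. So if $\psi\in\mathcal D\cap\operatorname{Ran}P_m$ is a unit vector with at most $k$ particles, $k\ge1$, then

$$\|D\psi\|\le C\sqrt k,\qquad\|A\psi\|\le C\sqrt{mk},\qquad\|R\psi\|\le C\frac mK\sqrt k.$$

The operators $L,\tilde H,V$ change $N$ and each $N_x$ by at most one. It therefore suffices to test against unit vectors $\chi$ with at most $k+1$ particles and at most $m+1$ per site. These obey the same three bounds. Expanding $\langle\chi,L\psi\rangle=\langle D_J\chi,D_J\psi\rangle$ gives

$$\|V\psi\|\le C\sqrt m\,k,\qquad\|(L-\tilde H-K^{-1/2}V)\psi\|\le Cmk/K.$$

All three operators annihilate $\Omega$, and each particle-number sector receives contributions from at most three sectors. Summing squares over sectors and taking closures proves the lemma. ∎

### Spectral concentration

Let $E$ be an isolated eigenvalue of $\tilde H$, with eigenprojection $\Pi$. Let $\mathcal E$ consist of the vectors in $\operatorname{Ran}\Pi$ with bounded particle number. It is dense in $\operatorname{Ran}\Pi$, because $N$ commutes with $\tilde H$.

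Let $I$ be any bounded open interval with $I\cap\sigma(\tilde H)=\{E\}$ whose endpoints are not eigenvalues. Put $I_J=(E-\delta_J,E+\delta_J)$, where $\delta_J\to0$. *Concentration at width $\delta_J$* means that

$$1_{I_J}(L)\to\Pi\quad\text{and}\quad1_{I\setminus I_J}(L)\to0\qquad\text{strongly.}$$

**Theorem 3.**

*(a) Concentration holds whenever $\delta_J\sqrt J\to\infty$.*

*(b) If $\Pi V\mathcal E=\{0\}$, it holds whenever $\delta_JJ\to\infty$.*

*(c) If $\Pi V\mathcal E\ne\{0\}$, it fails whenever $\delta_J\sqrt J\to0$.*

*Thus a width $o(J^{-1}\ln J)$ is attainable exactly when $\Pi V\mathcal E=\{0\}$.*

*Proof.* We use the usual pseudo-eigenvector argument [11, Section XII.5]. Theorem 1 gives $1_I(L)\to\Pi$ strongly. So concentration holds as soon as $1_{I_J}(L)\psi\to\psi$ for all $\psi\in\mathcal E$. By the spectral theorem, it suffices to find $\psi_J\to\psi$ with $\|(L-E)\psi_J\|=o(\delta_J)$.

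On any fixed vector of bounded particle number, Lemma 2 gives $L=\tilde H+K^{-1/2}V+O(K^{-1})$. For (a), take $\psi_J=\psi$. For (b), take

$$\psi_J=\psi-K^{-1/2}(\tilde H-E)^{-1}V\psi.$$

The inverse is bounded on $\ker\Pi$ and preserves particle number, so $(L-E)\psi_J=O(K^{-1})$.

For (c), suppose concentration holds, and let $\psi\in\mathcal E$. The vector $1_{I_J}(L)\sqrt K(L-E)\psi$ tends to $\Pi V\psi$. Its norm is at most $\sqrt K\delta_J\|\psi\|\to0$, so $\Pi V\psi=0$. ∎

### No spurious approximate eigenvectors below the cutoff

**Theorem 4.** *Let $m=m_J\ge1$ with $m^3/J\to0$, and let $\lambda\in\mathbb R$. Uniformly in $\psi\in\operatorname{Ran}P_m\cap\operatorname{Dom}N$,*

$$\|(L-\lambda)\psi\|\ge\big(\operatorname{dist}(\lambda,\sigma(\tilde H))-o(1)\big)\|\psi\|.$$

*Also, the compression of $L$ to the subspace $\{N\le m\}$ has its whole spectrum within $Cm^{3/2}J^{-1/2}$ of $\sigma(\tilde H)$.*

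*Proof.* Let $Z=\|v\|_2^{-2}\sum_{x,y}v_xv_ya_x^*a_y$ count the particles in the zero mode. Since $v\in\ell^1$, we have $\|Z\psi\|\le Cm\|\psi\|$. The operator $N-Z$ commutes with $\tilde H$, and $0\le N-Z\le\tilde H/\gamma$. Therefore

$$\|N\psi\|\le\gamma^{-1}\|\tilde H\psi\|+Cm\|\psi\|.$$

Now (5) gives $\|(L-\tilde H)\psi\|\le o(1)\big(\|(\tilde H-\lambda)\psi\|+\|\psi\|\big)$, which proves the first claim. The second follows directly from (5), because $\{N\le m\}$ lies in $\operatorname{Ran}P_m$ and reduces $\tilde H$. ∎

## 4. The corrections are necessary

We first check that the compression $P_mLP_m$ is well defined. It preserves $\mathcal D\cap\operatorname{Ran}P_m$, changes $N$ by at most one, and satisfies $\|P_mL\psi\|\le C\|N\psi\|$ there. So this dense space consists of analytic vectors, and the compression is essentially self-adjoint on it by Nelson's theorem [11, Theorem X.39].

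**Proposition 5.**

*(a) For $r=\frac14$ and large $\Delta$, the point $E=\gamma$ is an isolated eigenvalue of $\tilde H$ with $\Pi V\mathcal E\ne\{0\}$.*

*(b) If $\beta_J\to0$ and $\beta_JJ^{1/3}\to\infty$, every $\lambda>0$ is a limit of points of $\sigma(L+\beta_J\max_xN_x)$.*

*(c) If $m\to\infty$ and $m^3/J\to0$, every $\lambda>0$ is a limit of points of $\sigma(P_mLP_m)$.*

*(d) For $m$ as in (c), $r=0$ and large $\Delta$, we have $\frac52\notin\sigma(\tilde H)$ but $\frac52\in\sigma(P_mLP_m)$ for all large $J$.*

*Proof.* Put $p_x=v_x^2/\|v\|_2^2$ and $a^*(f)=\sum_xf_xa_x^*$. Recall that $\sigma(\tilde H)$ is the closure of the set of finite sums of points of $\sigma(h)$.

By (1), $\varepsilon_x=2/(1+v_x^2\sinh^2\eta)$. So as $\eta\to\infty$, $h$ converges in norm to a diagonal matrix. Its entries are $0$, $1$ or $2$ according as $|x-r|$ is less than, equal to or greater than $1$.

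**(a)** For large $\eta$, the spectrum of $h$ in $[0,1]$ consists of two simple eigenvalues, $0$ and $\gamma$. Hence $\gamma$ is isolated in $\sigma(\tilde H)$. As $\eta\to\infty$, the span of the two eigenvectors tends to the span of the coordinate vectors $e_0,e_1$, and $v/v_0\to e_0$. So the real unit eigenvector $f$ for $\gamma$ tends to $e_1$, up to sign.

Both $a^*(f)\Omega$ and $a^*(v)a^*(f)\Omega$ lie in $\mathcal E$. We compute

$$Va^*(f)\Omega=\tanh\eta\sum_x(v_{x+1}f_x-v_xf_{x+1})\,a_x^*a_{x+1}^*\Omega,$$

and therefore

$$\langle a^*(v)a^*(f)\Omega,\,Va^*(f)\Omega\rangle=\tanh\eta\sum_xf_x^2(v_{x+1}^2-v_{x-1}^2)=-v_0^2\,(1+o(1))\ne0.$$

**(b)** Let $p=\max_xp_x$ and $k=\lfloor\lambda/(\beta_Jp)\rfloor=o(J^{1/3})$. Let $\psi$ be the unit vector with $k$ particles, all in the zero mode. Then $\tilde H\psi=0$, so (5) with $m=k$ gives $L\psi\to0$. In this state $N_x$ is binomial with parameters $k$ and $p_x$. Thus

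$$\|(\max_xN_x-kp)\psi\|^2\le\sum_x\|(N_x-kp_x)\psi\|^2\le k.$$

Since $\beta_J\sqrt k\to0$ and $\beta_Jkp\to\lambda$, we get $(L+\beta_J\max_xN_x-\lambda)\psi\to0$.

**(c)** Let $E_k$ be the bottom of the spectrum of $P_m\tilde HP_m$ on the $k$-particle part of $\operatorname{Ran}P_m$. Filling the zero mode shows that $E_m=0$. We show that $E_k$ crosses $\lambda$ with a step of size $o(1)$.

Let $\psi$ be a unit $k$-particle vector with $\langle\psi,\tilde H\psi\rangle\le\lambda+1$. Let $\pi_i$ project the $i$-th particle onto $v$. The gap and permutation symmetry give $\|(1-\pi_i)\psi\|^2\le(\lambda+1)/(\gamma k)$.

Put $Y_i=1_{\{\text{particle }i\text{ is at }x\}}-p_x$. Then $\pi_iY_i\pi_i=0$. For $i\ne j$, replacing $\psi$ by $\pi_i\psi$ shows that $\langle\psi,Y_iY_j\psi\rangle=O(k^{-1/2})$. Averaging over $i$ and $j$ gives

$$\|(N_x/k-p_x)\psi\|^2=O(k^{-1/2}).\tag{6}$$

If also $\psi\in\operatorname{Ran}P_m$ and $k\ge m$, then (6) at $x=0$ forces $k\le2m/p_0$ for large $m$. So there is a largest $k$ with $E_k\le\lambda$, and it satisfies $m\le k\le2m/p_0$. Fix this $k$.

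We now add one particle at little cost. Choose, independently of $J$, a site $y$ with $p_y<p_0/4$ and a smooth function $w:\mathbb R\to[0,1]$ supported in $[p_y/2,2p_y]$ with $w(p_y)=1$. Let $T$ act on the occupation at $y$ by

$$T|j\rangle=w(j/k)\,|j+1\rangle.$$

This is a contraction, and it preserves $\operatorname{Ran}P_m$ because $2kp_y<m$. It commutes with $a_x$ for $x\ne y$, and

$$\|[a_y,T]\|=\sup_j\big|\sqrt{j+1}\,w(j/k)-\sqrt j\,w((j-1)/k)\big|=O(k^{-1/2}).$$

For a unit near-minimizer $\psi$ of $E_k$, it follows that $\|DT\psi\|\le\|D\psi\|+o(1)$. By (6), $\|T\psi\|=\|w(N_y/k)\psi\|=1-o(1)$. Since $\|D\psi\|^2$ is the quadratic form of $\tilde H$,

$$E_k\le\lambda<E_{k+1}\le E_k+o(1).$$

Thus $E_k\to\lambda$. By (5), $L-\tilde H$ has norm $O(m^{3/2}K^{-1/2})=o(1)$ on the $k$-particle part of $\operatorname{Ran}P_m$. Approximate eigenvectors for $E_k$ therefore prove (c).

**(d)** For $r=0$ and large $\eta$, the diagonal limit above gives

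$$\sigma(h)\subset\{0\}\cup[0.9,1.1]\cup[1.9,2.1].$$

Hence $\sigma(\tilde H)$ misses $(2.2,2.7)$. Next we show that, for fixed $J$,

$$\sigma(P_mLP_m)+[2-2/\Delta,\,2+2/\Delta]\subset\sigma(P_mLP_m).\tag{7}$$

Take $\alpha$ in the first summand, $\omega$ in the second, and $\rho>0$. Choose a unit vector $\psi\in\mathcal D\cap\operatorname{Ran}P_m$ with $\|(P_mL-\alpha)\psi\|<\rho$. By (3),

$$La^*(f)\Omega=a^*(hf)\Omega+K^{-1/2}Va^*(f)\Omega.$$

Since $\varepsilon_x\to2$ and $v_x\to0$, a long, normalized, truncated plane wave $f$ placed far to the right satisfies $\|(L-\omega)a^*(f)\Omega\|<\rho$. Place it so that no site is within distance one of both its support and the sites occupied in $\psi$. Then $P_mL$ acts additively on the two factors of the unit vector $a^*(f)\psi$, so

$$\|(P_mL-\alpha-\omega)a^*(f)\psi\|<2\rho.$$

This proves (7). By (c), for all large $J$ there is $\alpha\in\sigma(P_mLP_m)$ with $|\alpha-\frac12|<2/\Delta$. Then (7) gives $\frac52\in\sigma(P_mLP_m)$. ∎

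Part (a) and Theorem 3(c) disprove Theorem 2.3 of [1]. Part (d) disproves Theorem 2.4. Part (b), with $0<\lambda<\gamma$, disproves its stated consequence. Theorem 1 is unaffected.
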